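\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tip}{\mathrm{tip}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Generalized multifractality of whole-plane SLE]
{Generalized multifractality of whole-plane SLE from pairs of power functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duplantier, Ho, Le and Zinsmeister computed the mixed moments
$\E\big(|f'(z)|^p/|f(z)|^q\big)$ of the whole-plane $\SLE_\kappa$ map along a
parabola of the $(p,q)$-plane, and showed that the associated integral means
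spectrum has four phases, separated by five transition lines. We give a short
and self-contained proof of both results. The upper bound on the spectrum comes
from a sum of two power functions, and the lower bound from a difference of two.
No special functions are used. The argument applies to every $(p,q)\in\R^2$, so
it also gives the exact spectrum in the region where these authors obtained only
an inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Loewner chains and mixed moments}
Let $f(z)=z+a_2z^2+\cdots$ be univalent in the unit disk $\D$. De Branges' proof
\cite{dB} of the Bieberbach conjecture, $|a_n|\le n$, uses two classical tools.
One is the expansion
\begin{equation}\label{logcoef}
\log\frac{f(z)}{z}=2\sum_{n\ge1}c_nz^n
\end{equation}
in \emph{logarithmic coefficients}. The other is Loewner's equation,
\begin{equation}\label{loewner}
\partial_tf_t(z)=zf_t'(z)\,\frac{\lambda(t)+z}{\lambda(t)-z},\qquad t\ge0,
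\end{equation}
which associates a chain of univalent maps $f_t(z)=e^tz+\cdots$ with each
continuous function $\lambda:[0,\infty)\to\partial\D$. Following Schramm
\cite{Sch}, take $\lambda(t)=e^{i\sqrt\kappa B_t}$, where $\kappa>0$ and $B$ is a
standard Brownian motion. Then $f:=f_0$ is the \emph{interior whole-plane}
$\SLE_\kappa$ map.

Duplantier, Ho, Le and Zinsmeister \cite{DHLZ} introduced its mixed moments and
their integral means,
\[
G(z):=\E\left(|f'(z)|^p\left|\frac{z}{f(z)}\right|^q\right),\qquad
I(r):=\int_{-\pi}^{\pi}G(re^{i\theta})\,d\theta,\qquad (p,q)\in\R^2,
\]
and the \emph{average generalized integral means spectrum},
\begin{equation}\label{spectrum}
\beta(p,q):=\limsup_{r\to1^-}\frac{\log I(r)}{-\log(1-r)}.
\end{equation}
The line $q=2p$ gives the usual spectrum of exterior whole-plane SLE, predicted
in Refs.~\cite{D,Has} and established in Refs.~\cite{BS,BDZ}. The line $q=0$
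gives that of the interior map, studied in Refs.~\cite{DNNZ,LY}.

\subsection{Main results}
The first statement is the integrability theorem \cite[Theorem 4.2]{DHLZ}.

\begin{theorem}\label{integrable}
Let $\gamma\in\R$, and let $(p,q)$ be the point of the `red' parabola
$\mathcal R$ given by
\[
p=\Big(2+\frac\kappa2\Big)\gamma-\frac\kappa2\gamma^2,\qquad
q=\Big(3+\frac\kappa2\Big)\gamma-\kappa\gamma^2 .
\]
Set $H(z):=f'(z)^{p/2}\,(z/f(z))^{q/2}$, with $H(0)=1$. Then, for
$z_1,z_2\in\D$,
\[
\E\Big(H(z_1)\overline{H(z_2)}\Big)
=\frac{(1-z_1)^\gamma(1-\bar z_2)^\gamma}{(1-z_1\bar z_2)^{\kappa\gamma^2/2}}.
\]
\end{theorem}

Our main concern is the phase diagram of $\beta(p,q)$. It involves the four
functions
\begin{align*}
\beta_{\tip}(p)&:=-p-1+\frac14\Big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\Big),\\
\beta_0(p)&:=-p+\frac{4+\kappa}{4\kappa}
 \Big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\Big),\\
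\beta_{\lin}(p)&:=p-\frac{(4+\kappa)^2}{16\kappa},\\
\beta_1(p,q)&:=3p-2q-\frac12-\frac12\sqrt{1+2\kappa(p-q)},
\end{align*}
and the two points
\[
P_0=(p_0,q_0):=\Big(\tfrac{3(4+\kappa)^2}{32\kappa},
 \tfrac{(4+\kappa)(8+\kappa)}{16\kappa}\Big),\qquad
Q_0=(p_0',q_0'):=\Big(-1-\tfrac{3\kappa}8,\,-2-\tfrac{7\kappa}8\Big).
\]
Let $\Gamma$ be the union of the following three arcs:
\begin{itemize}
\item the half-line $D_1$ issued from $P_0$, where
$q-p=(16-\kappa^2)/(32\kappa)$ and $p\ge p_0$;
\item the arc of the `green' parabola $\mathcal G$ from $P_0$ to $Q_0$,
\[
p=\frac{(4+\kappa)^2}{8\kappa}-\frac\kappa2\gamma^2,\qquad
q=p+\gamma-\frac\kappa2\gamma^2,\qquad
\frac14+\frac1\kappa\le\gamma\le1+\frac2\kappa;
\]
\item the branch of the `blue' quartic $\mathcal Q$ from $Q_0$ to infinity,
\[
p=\frac\kappa{16}+\Big(1+\frac\kappa4\Big)\gamma-\frac\kappa2\gamma^2
 -\frac{\sqrt{\Delta(\gamma)}}8,\qquad
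q=p+\gamma-\frac\kappa2\gamma^2,\qquad\gamma\ge1+\frac2\kappa,
\]
where $\Delta(\gamma):=4\kappa^2\gamma^2-2\kappa(4+\kappa)\gamma
+\frac14(8+\kappa)^2+4\kappa$.
\end{itemize}

\begin{theorem}\label{main}
The curve $\Gamma$ is the graph of a continuous function $q_\Gamma:\R\to\R$. For
every $(p,q)\in\R^2$, the upper limit in Eq.~\eqref{spectrum} is a limit, and
\[
\beta(p,q)=
\begin{cases}
\beta_{\tip}(p)&\text{if } q\ge q_\Gamma(p)\text{ and } p\le p_0',\\
\beta_0(p)&\text{if } q\ge q_\Gamma(p)\text{ and } p_0'\le p\le p_0,\\
\beta_{\lin}(p)&\text{if } q\ge q_\Gamma(p)\text{ and } p\ge p_0,\\
\beta_1(p,q)&\text{if } q\le q_\Gamma(p).
\end{cases}
\]
The phase transition lines are therefore the three arcs of $\Gamma$ and the
vertical half-lines $D_0$ above $P_0$ and $D_0'$ above $Q_0$.
\end{theorem}

This contains \cite[Theorem 1.7]{DHLZ}. There, the equality $\beta=\beta_1$ is
proved in part of the region below $\Gamma$, and only $\beta\le\beta_1$ is
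obtained under $D_1$. Ho \cite{Ho} extended the equality to all points below
$\Gamma$ that lie inside $\mathcal R$. To our knowledge, it has remained a
conjecture in the rest of that region; see Refs.~\cite{Ho,DHNZ}.

The proof in Ref.~\cite{DHLZ} treats four domains of the moment plane separately,
by extending arguments from Refs.~\cite{BS,DNNZ,BDZ}. Its test functions are
built from hypergeometric solutions of a boundary equation, with logarithmic
corrections. One has to control their signs, set aside a family of exceptional
parabolas, and use convexity for those parabolas and for the linear phase.

These steps can all be avoided, because the boundary equation need not be solved.
A power function $|1-z|^{2\gamma}(1-|z|^2)^{-\mu}$, with the appropriate $\mu$,
fails to solve the moment equation near $\partial\D$ by just two terms. One
matters only when $|1-z|$ is of order $1$, the other only when $|1-z|$ is of
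order $1-|z|$. For the upper bound we add two powers, each of which dominates
where the other fails. For the lower bound we subtract from a power a neighboring
one, and stop the process where the difference vanishes. In the linear phase the
neighboring exponent is complex.

Several ingredients come from earlier work, although we prove them again.
Power-type martingales of the reverse flow go back to Rohde and Schramm
\cite{RS}, and the use of sub- and supersolutions for SLE spectra to Beliaev and
Smirnov \cite{BS}. Lemma~\ref{action} and its three polynomials come from
Refs.~\cite{DNNZ,DHLZ}; see also Ref.~\cite{Ho}. The closest precedent for our
upper bound is due to Beliaev, Duplantier and Zinsmeister \cite{BDZ}, who add a
power function to a hypergeometric test function with a different growth rate.
Subsolutions made from a difference of exponentials, or from one arch of an
oscillating exponential, are a familiar device in the theory of
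reaction--diffusion fronts (see, e.g., Ref.~\cite{AW} for the latter). The only
results used without proof are It\^o calculus and the classical construction of
Loewner chains stated in Section~\ref{flow}.

\subsection{Synopsis}
Section~\ref{sec2} writes $G$ as an exponential functional of a diffusion, and
computes the action of the corresponding operator on power functions.
Section~\ref{sec3} deduces Theorem~\ref{integrable} and the moments of the
logarithmic coefficients of $\SLE_2$. Section~\ref{sec4} proves
Theorem~\ref{main}, and ends with the standard and $m$-fold spectra.

\section{Moduli one-point function}\label{sec2}

Throughout, $\kappa,p,q$ are fixed, $z=re^{i\theta}\in\D$ with $|\theta|\le\pi$,
and
\[
u:=|1-z|^2,\qquad v:=1-|z|^2,\qquad w:=\frac{1+z}{1-z}.
\]
Note that $\Re w=v/u\ge(1-r)/(1+r)$, and that
\begin{equation}\label{geom}
u\le4,\qquad v^2/u\le4 .
\end{equation}
We write $\lesssim$ for an inequality up to a positive factor independent of $z$,
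and $\approx$ when it holds both ways. For $r\ge1/2$, one has
$u\approx v^2+\theta^2$.

\subsection{Reverse flow}\label{flow}
We use the following classical fact \cite[Section 6.1]{Pom}. For every continuous
$\lambda$, the equation
\[
\partial_t\varphi_t(z)=-\varphi_t(z)\,
\frac{\lambda(t)+\varphi_t(z)}{\lambda(t)-\varphi_t(z)},\qquad\varphi_0(z)=z,
\]
defines univalent maps $\varphi_t:\D\to\D$ for all $t\ge0$, and $e^t\varphi_t$
converges locally uniformly, as $t\to\infty$, to the initial map $f_0$ of the
chain \eqref{loewner}.

Put $z_t:=\varphi_t(z)/\lambda(t)$. The equation and its $z$-derivative give
\[
\partial_t\log\frac{e^t\varphi_t(z)}{z}=2-\frac2{1-z_t},\qquad
\partial_t\log\big(e^t\varphi_t'(z)\big)=2-\frac2{(1-z_t)^2}.
\]
Hence $|f'(z)|^p|z/f(z)|^q=W_\infty$ and $G(z)=\E(W_\infty)$, where
\[
W_t:=\exp\int_0^tV(z_{t'})\,dt',\qquad
V(z):=\Re\Big[p\Big(2-\frac2{(1-z)^2}\Big)-q\Big(2-\frac2{1-z}\Big)\Big].
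\]
Since $\partial_t|z_t|=-|z_t|\Re w(z_t)$, the modulus $|z_t|$ is non-increasing.
Once it is at most $\rho<1$, it decays exponentially, at rate at least
$(1-\rho)/(1+\rho)$. As $V$ is smooth and $V(0)=0$, there is a
\emph{deterministic} constant $K(\rho)$ such that
\begin{equation}\label{tail}
|z_{t_0}|\le\rho\quad\Longrightarrow\quad
\int_{t_0}^\infty|V(z_t)|\,dt\le K(\rho).
\end{equation}

Introduce the real operators
\[
\mathcal L:=-wz\,\partial_z-\bar w\bar z\,\partial_{\bar z},\qquad
\Lambda:=\frac\kappa2\,\partial_\theta^2+\mathcal L+V,
\]
where $\partial_\theta=i(z\partial_z-\bar z\partial_{\bar z})$. For $\psi$ smooth
in $\D$, It\^o's formula applied to $z_t=\varphi_t(z)e^{-i\sqrt\kappa B_t}$ reads
\begin{equation}\label{ito}
d\big(W_t\,\psi(z_t)\big)=W_t\,\Lambda\psi(z_t)\,dt
-\sqrt\kappa\,W_t\,\partial_\theta\psi(z_t)\,dB_t .
\end{equation}
For a fixed starting point $z$, both coefficients are bounded, by
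Eq.~\eqref{tail} and $|z_t|\le|z|$. The stochastic integral is thus a true
martingale.

\subsection{Action on power functions}
Set $\gamma_*:=\frac1\kappa+\frac14$, and define
\begin{align}
A(\gamma)&:=-\frac\kappa2\gamma^2+\gamma+p-q,\notag\\
C(\gamma)&:=-\frac\kappa2\gamma^2+\Big(2+\frac\kappa2\Big)\gamma-p,\notag\\
s(\gamma)&:=\kappa\gamma^2-\Big(2+\frac\kappa2\Big)\gamma+p
=\beta_{\lin}(p)+\kappa(\gamma-\gamma_*)^2.\label{s}
\end{align}

\begin{lemma}\label{action}
For $\gamma\in\mathbb C$ and $\mu\in\R$, the function
$\psi_{\gamma,\mu}:=u^\gamma v^{-\mu}$ satisfies
\begin{equation}\label{exact}
\frac{u\,\Lambda\psi_{\gamma,\mu}}{\psi_{\gamma,\mu}}
=2\big(s(\gamma)-\mu\big)|z|^2+(u-v)\Big(A(\gamma)-C(\gamma)\frac vu\Big).
\end{equation}
In particular, uniformly in $\D$,
\begin{equation}\label{key}
\frac{u\,\Lambda\psi_{\gamma,\mu}}{\psi_{\gamma,\mu}}
=2\big(s(\gamma)-\mu\big)+A(\gamma)\,u+C(\gamma)\,\frac{v^2}u+O(v).
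\end{equation}
\end{lemma}

\begin{proof}
Write $w=X+iY$ and $Z:=|z|^2/u$. We have $X=v/u$, $w-1=2z/(1-z)$ and
$\partial_\theta w=\frac i2(w^2-1)$. In particular, $Y^2=4Z-(1-X)^2$. It follows
that
\begin{align*}
(\partial_\theta\log u)^2&=Y^2=4Z-(1-X)^2,\\
\partial_\theta^2\log u&=\tfrac12\Re(w^2-1)=-2Z-X(1-X),\\
\mathcal L\log u&=\Re(w^2-w)=-4Z+(1-X)(1-2X),\\
\mathcal L\log v&=2Z,\\
V&=2pZ+(1-X)\big(p(1+X)-q\big).
\end{align*}
The quotient $\Lambda\psi_{\gamma,\mu}/\psi_{\gamma,\mu}$ is the sum of these five
lines with respective weights $\frac\kappa2\gamma^2$, $\frac\kappa2\gamma$,
$\gamma$, $-\mu$ and $1$. It thus equals
$2(s(\gamma)-\mu)Z+(1-X)\big(A(\gamma)-C(\gamma)X\big)$, which is
Eq.~\eqref{exact}. Expanding, with $|z|^2=1-v$, gives Eq.~\eqref{key}.
\end{proof}

\subsection{Comparison}
The subsolution in part (ii) below is only required on a subset of the annulus.

\begin{lemma}\label{comparison}
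Let $\psi$ be real and smooth in $\D$, let $0<\rho<1$, and let
$\mathbb A:=\{\rho\le|z|<1\}$.
\begin{itemize}
\item[(i)] If $\psi>0$ and $\Lambda\psi\le0$ in $\mathbb A$, then $G\lesssim\psi$
in $\mathbb A$.
\item[(ii)] Let $U\subset\D$ be open. If $\psi=0$ on $\D\cap\partial U$ and
$\Lambda\psi\ge0$ in $U\cap\mathbb A$, then $\psi\lesssim G$ in $U\cap\mathbb A$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\mathbb A$, let $\tau$ be the first time at which $|z_t|=\rho$. It is a
bounded stopping time, by the exponential decay of $|z_t|$. Eq.~\eqref{tail} with
$t_0=\tau$ gives $G(z)\approx\E(W_\tau)$. In case (i), Eq.~\eqref{ito} yields
\[
\psi(z)\ge\E\big(W_\tau\psi(z_\tau)\big)
\ge\E(W_\tau)\min_{|\zeta|=\rho}\psi(\zeta).
\]
In case (ii), let $\sigma$ be the minimum of $\tau$ and the exit time from $U$.
Since $\psi(z_\sigma)=0$ when $\sigma<\tau$, Eq.~\eqref{ito} yields
\[
\psi(z)\le\E\big(W_\sigma\psi(z_\sigma)\big)
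\le\E(W_\tau)\max_{|\zeta|=\rho}|\psi(\zeta)|.\qedhere
\]
\end{proof}

\section{SLE two-point function}\label{sec3}

\begin{proof}[Proof of Theorem \ref{integrable}]
The equations of $\mathcal R$ say that $A(\gamma)=C(\gamma)=0$, and then
$s(\gamma)=\kappa\gamma^2/2$. By Eq.~\eqref{exact},
$\psi:=u^\gamma v^{-\kappa\gamma^2/2}$ solves $\Lambda\psi=0$, so
$W_t\psi(z_t)$ is a bounded martingale. Since $z_t\to0$ and $\psi(0)=1$, we get
$\psi(z)=\E(W_\infty)=\E(|H(z)|^2)$. This is the case $z_1=z_2$.

By Eq.~\eqref{tail}, $H$ is bounded on compact sets by deterministic constants.
Both sides of the asserted identity are therefore holomorphic in
$(z_1,\bar z_2)\in\D^2$. The Taylor coefficients of such a function $F$ are the
values of $\partial_z^k\partial_{\bar z}^{\ell}F(z,\bar z)/(k!\,\ell!)$ at $z=0$.
Hence equality for $z_1=z_2$ implies equality everywhere.
\end{proof}

Taking $z_2=0$ gives $\E(H(z))=(1-z)^\gamma$. For $\kappa=2$ and $\gamma=1$ we
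have $p=q=2$ and, in the notation of Eq.~\eqref{logcoef},
$H(z)=zf'(z)/f(z)=1+2\sum_{n\ge1}nc_nz^n$. Reading off the coefficients of
$(1-z_1)(1-\bar z_2)/(1-z_1\bar z_2)$, we recover \cite[Theorem 1.2]{DHLZ}.

\begin{corollary}
For $\kappa=2$, one has $\E(c_1)=-1/2$ and, for $n\ge1$ and $k\ge2$,
\[
\E(c_k)=0,\quad\E(|c_n|^2)=\frac1{2n^2},\quad
\E(c_n\bar c_{n+1})=-\frac1{4n(n+1)},\quad\E(c_n\bar c_{n+k})=0 .
\]
\end{corollary}

\section{Generalized integral means spectrum}\label{sec4}

\subsection{A single formula for the four phases}
In view of Eq.~\eqref{key}, define
\begin{equation}\label{ab}
a:=\max\{\gamma\le\gamma_*:\ C(\gamma)\le0\},\qquad
b:=\min\{\gamma\ge\gamma_*:\ A(\gamma)\le0\}.
\end{equation}
Thus $a\le\gamma_*\le b$, and in particular $b>0$. Moreover, $C(a)=0$ unless
$a=\gamma_*$, and $A(b)=0$ unless $b=\gamma_*$.

\begin{proposition}\label{formula}
For all $(p,q)\in\R^2$,
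\[
\lim_{r\to1^-}\frac{\log I(r)}{-\log(1-r)}
=M:=\max\big\{s(a),\ s(a)-2a-1,\ s(b)\big\}.
\]
\end{proposition}

We first check that this is a restatement of Theorem~\ref{main}, and then prove
it.

\subsection{Phase transition lines}\label{lines}
The polynomials $A$ and $C$ are concave, with
\[
C(\gamma_*)=p_0-p,\qquad C(-1/2)=p_0'-p .
\]
For $p\ge p_0$, we thus have $a=\gamma_*$ and $s(a)=\beta_{\lin}(p)$. For
$p\le p_0$, $a$ is the smaller root of $C$, namely
$a=\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\big)/(2\kappa)$, and
\begin{equation}\label{sa}
s(a)=\Big(2+\frac\kappa2\Big)a-p=\beta_0(p),\qquad
s(a)-2a-1=\frac\kappa2a-p-1=\beta_{\tip}(p).
\end{equation}
Also, $a\le-1/2$ exactly when $p\le p_0'$. Consequently
\[
M_0(p):=\max\{s(a),\,s(a)-2a-1\}
\]
equals $\beta_{\tip}$, $\beta_0$ and $\beta_{\lin}$ on $(-\infty,p_0']$,
$[p_0',p_0]$ and $[p_0,\infty)$, respectively. At the larger root
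$\gamma_1=\big(1+\sqrt{1+2\kappa(p-q)}\big)/\kappa$ of $A$, when it is real, one
has $s(\gamma_1)=3p-2q-\frac\kappa2\gamma_1=\beta_1(p,q)$.

On $[\gamma_*,\infty)$, $s$ is strictly increasing and $A$ is strictly
decreasing. Let $g=g(p)\ge\gamma_*$ be the solution of $s(g)=M_0(p)$, and define
the continuous function
\[
q_\Gamma(p):=p+g-\frac\kappa2g^2,\qquad\text{so that}\quad A(g)=q_\Gamma(p)-q .
\]
If $q\ge q_\Gamma(p)$, then $b\le g$ and $M=M_0(p)$. If $q\le q_\Gamma(p)$, then
$b=\gamma_1\ge g$ and $M=\beta_1(p,q)$. It remains to identify the graph of
$q_\Gamma$ with $\Gamma$.

\subsubsection*{Half-line}
For $p\ge p_0$, we have $g=\gamma_*$ and
$q_\Gamma(p)-p=(16-\kappa^2)/(32\kappa)$. This is $D_1$.

\subsubsection*{`Green' parabola}
For $p_0'\le p\le p_0$, Eq.~\eqref{s} gives $g=2\gamma_*-a$, which runs over
$[\gamma_*,1+2/\kappa]$. The equation $C(a)=0$ becomes
$p=(4+\kappa)^2/(8\kappa)-\frac\kappa2g^2$. This is the arc of $\mathcal G$.

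\subsubsection*{`Blue' quartic}
For $p\le p_0'$, we have $\kappa(g-\gamma_*)^2=\kappa(a-\gamma_*)^2-2a-1$. As $a$
decreases from $-1/2$ to $-\infty$, $g$ increases from $1+2/\kappa$ to $\infty$.
Solving for the negative number $a$ gives
$a=(8+\kappa)/(4\kappa)-\sqrt{\Delta(g)}/(2\kappa)$. By Eq.~\eqref{sa},
$s(g)=\frac\kappa2a-p-1$, that is,
\[
2p=\frac\kappa8+\Big(2+\frac\kappa2\Big)g-\kappa g^2-\frac14\sqrt{\Delta(g)} .
\]
This is the branch of $\mathcal Q$.

\subsection{Proof of Proposition \ref{formula} and Theorem \ref{main}}

\subsubsection*{i) Upper bound: a sum of two powers}
Fix $\nu>M$. We show that $I(r)\lesssim v^{-\nu}$ as $r\to1^-$.

If $a=b$, then $A(b)\le0$ and $C(b)\le0$. By Eq.~\eqref{key},
$\Lambda\psi_{b,\nu}\le0$ for small $v$. Lemma~\ref{comparison}(i) then gives
$G\lesssim u^bv^{-\nu}\lesssim v^{-\nu}$.

If $a<b$, choose $\mu$ such that
\begin{equation}\label{mu}
\max\{s(a),\ \nu-2(b-a)\}<\mu<\min\{\nu,\ \nu+2a+1\}.
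\end{equation}
This is possible because $\nu>M$, $b>a$ and $b>0$. Put
\[
\psi:=\psi_{a,\mu}+\psi_{b,\nu},\qquad
\varepsilon:=\min\{\mu-s(a),\ \nu-s(b)\}>0 .
\]
Since $C(a)\le0$ and $A(b)\le0$, Eq.~\eqref{key} gives
\begin{equation}\label{super}
u\,\Lambda\psi\le\big(-2\varepsilon+O(v)\big)\psi
+A(a)\,u\,\psi_{a,\mu}+C(b)\,\frac{v^2}u\,\psi_{b,\nu}.
\end{equation}
We claim that the last two terms are $o(\psi)$ as $v\to0$, uniformly in $\theta$.
Indeed,
\[
\frac{\psi_{b,\nu}}{\psi_{a,\mu}}=\Big(\frac u{v^{2k}}\Big)^{b-a},\qquad
\text{where } k:=\frac{\nu-\mu}{2(b-a)}\in(0,1)\text{ by Eq.~\eqref{mu}.}
\]
For the first term, either $u\le v^k$, or
$\psi_{a,\mu}\le v^{k(b-a)}\psi_{b,\nu}$. For the second, either
$v^2/u\le v^{1-k}$, or $\psi_{b,\nu}\le v^{(1-k)(b-a)}\psi_{a,\mu}$. Together with
Eq.~\eqref{geom}, this proves the claim.

Hence $\Lambda\psi\le0$ for small $v$, and $G\lesssim\psi$ by
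Lemma~\ref{comparison}(i). From $u\approx v^2+\theta^2$ we get
$\int_{-\pi}^\pi u^a\,d\theta\lesssim(1+v^{2a+1})\log(1/v)$. The right-hand
inequality in Eq.~\eqref{mu} then yields
\[
I(r)\lesssim\big(v^{-\mu}+v^{2a+1-\mu}\big)\log(1/v)+v^{-\nu}\lesssim v^{-\nu}.
\]

\subsubsection*{ii) Lower bound: a difference of two powers}
Let $\gamma$ be either $a$ or $b$. Fix $h\in(0,1)$, with $h<|\gamma-\gamma_*|$ if
$\gamma\ne\gamma_*$. For a number $\delta\in(0,1)$ to be chosen, define an
exponent $\eta$ and an open set $U\subset\D$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
Case 1&$\gamma=a<\gamma_*$, so $C(\gamma)=0$&$\eta=\gamma+h$&$U=\{u<\delta\}$\\
\hline
Case 2&$\gamma=b>\gamma_*$, so $A(\gamma)=0$&$\eta=\gamma-h$&$U=\{u>\delta\}$\\
\hline
Case 3&$\gamma=\gamma_*$&$\eta=\gamma+ih$&
$U=\{\delta e^{-2\pi/h}<u<\delta\}$\\
\hline
\end{tabular}
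\end{center}
In each case, Eq.~\eqref{s} shows that $\mu:=s(\eta)$ is real, that
$\varepsilon:=s(\gamma)-\mu>0$, and that $\mu\to s(\gamma)$ as $h\to0$. The
function $\chi:=(u/\delta)^{\eta-\gamma}$ satisfies $|\chi|\le1$ and $\Re\chi<1$
in $U$, and $\chi=1$ on $\D\cap\partial U$. Put
\[
\psi:=\psi_{\gamma,\mu}-\Re\big(\delta^{\gamma-\eta}\psi_{\eta,\mu}\big)
=(1-\Re\chi)\,\psi_{\gamma,\mu}.
\]
Since $\Lambda$ is a real operator, Eq.~\eqref{key} gives, in $U$,
\begin{equation}\label{sub}
\frac{u\,\Lambda\psi}{\psi_{\gamma,\mu}}
=2\varepsilon+u\,\Re\big[A(\gamma)-\chi A(\eta)\big]
+\frac{v^2}u\,\Re\big[C(\gamma)-\chi C(\eta)\big]+O(v).
\end{equation}

The second term on the right tends to $0$ with $\delta$, uniformly in $U$. In
Cases 1 and 3 this is because $u<\delta$. In Case 2 it is because $A(\gamma)=0$
and $u\chi=\delta^hu^{1-h}\le4\delta^h$. We fix $\delta$ so that this term has
modulus at most $\varepsilon$.

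The third term then tends to $0$ with $v$, uniformly in $U$. In Cases 2 and 3
this is because $u$ is bounded below. In Case 1 it is because $C(\gamma)=0$ and,
by Eq.~\eqref{geom},
\[
\frac{v^2}u\,\chi=\delta^{-h}v^{2h}\Big(\frac{v^2}u\Big)^{1-h}
\le4\delta^{-h}v^{2h}.
\]

Thus $\Lambda\psi\ge0$ in $U$ for small $v$, and Lemma~\ref{comparison}(ii) gives
\begin{equation}\label{lower}
G(z)\gtrsim(1-\Re\chi)\,u^\gamma v^{-\mu}\qquad
\text{for } z\in U\text{ with $v$ small.}
\end{equation}
Choose a closed interval $J$ of angles, of positive length, on which
$|1-e^{i\theta}|^2$ is positive and satisfies the strict inequalities that define
$U$. For $\theta\in J$ and $r$ close to $1$, the point $re^{i\theta}$ lies in
$U$, and $(1-\Re\chi)u^\gamma$ is bounded below by a positive constant.
Integrating Eq.~\eqref{lower} over $J$ gives $I(r)\gtrsim v^{-\mu}$. In Case 1 we
may also integrate over $|\theta|\le v$, where $u\approx v^2$ and $\chi\to0$.
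This gives $I(r)\gtrsim v^{-(\mu-2a-1)}$.

Letting $h\to0$, we find that the lower limit of $\log I(r)/\log(1/v)$ is at
least $s(a)$ and at least $s(b)$. It is also at least $s(a)-2a-1$: by Case 1 if
$a<\gamma_*$, and because $s(a)-2a-1<s(a)$ if $a=\gamma_*$. It is therefore at
least $M$. Together with part i) and $v\approx1-r$, this proves
Proposition~\ref{formula}, and Theorem~\ref{main} follows by
Section~\ref{lines}.\qed

\subsection{Standard and $m$-fold spectra}
The function $q_\Gamma$ is negative on the quartic branch, increasing on the
parabolic arc, and positive on $D_1$. Its only zero is thus on $\mathcal G$, at
\[
p^*(\kappa)=\frac1{16\kappa}\Big((4+\kappa)^2-4-2\sqrt{2(4+\kappa)^2+4}\Big).
\]
Theorem~\ref{main} with $q=0$ then gives the spectrum found in
Refs.~\cite{DNNZ,LY}, on its whole range.

\begin{corollary}
For all $p\ge p^*(\kappa)$, one has
$\beta(p,0)=3p-\frac12-\frac12\sqrt{1+2\kappa p}$.
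\end{corollary}

Finally, let $f^{[m]}(z):=z\,(f(z^m)/z^m)^{1/m}$ for an integer $m\ge1$. As
observed in Ref.~\cite{DHLZ}, the chain rule gives
\[
\big|(f^{[m]})'(z)\big|^p\left|\frac z{f^{[m]}(z)}\right|^q
=|f'(z^m)|^p\left|\frac{z^m}{f(z^m)}\right|^{q_m},\qquad q_m:=p+\frac{q-p}m .
\]
The generalized spectrum of $f^{[m]}$ is therefore $\beta(p,q_m)$, and
Theorem~\ref{main} determines it in the whole moment plane.

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger,
\emph{Multidimensional nonlinear diffusion arising in population genetics},
Adv. Math. \textbf{30} (1978), 33--76.

\bibitem{BDZ} D.~Beliaev, B.~Duplantier and M.~Zinsmeister,
\emph{Integral means spectrum of whole-plane SLE},
Comm. Math. Phys. \textbf{353} (2017), 119--133.

\bibitem{BS} D.~Beliaev and S.~Smirnov,
\emph{Harmonic measure and SLE},
Comm. Math. Phys. \textbf{290} (2009), 577--595.

\bibitem{dB} L.~de Branges,
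\emph{A proof of the Bieberbach conjecture},
Acta Math. \textbf{154} (1985), 137--152.

\bibitem{D} B.~Duplantier,
\emph{Conformally invariant fractals and potential theory},
Phys. Rev. Lett. \textbf{84} (2000), 1363--1367.

\bibitem{DHNZ} B.~Duplantier, Y.~Han, C.~Nguyen and M.~Zinsmeister,
\emph{Complex generalized integral means spectrum of drifted whole-plane SLE and
LLE}, arXiv:2206.09192.

\bibitem{DHLZ} B.~Duplantier, X.~H. Ho, T.~B. Le and M.~Zinsmeister,
\emph{Logarithmic coefficients and generalized multifractality of whole-plane
SLE}, Comm. Math. Phys. \textbf{359} (2018), 823--868; arXiv:1504.05570.

\bibitem{DNNZ} B.~Duplantier, T.~P.~C. Nguyen, T.~T.~N. Nguyen and
M.~Zinsmeister,
\emph{The coefficient problem and multifractality of whole-plane SLE and LLE},
Ann. Henri Poincar\'e \textbf{16} (2015), 1311--1395.

\bibitem{Has} M.~B. Hastings,
\emph{Exact multifractal spectra for arbitrary Laplacian random walks},
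Phys. Rev. Lett. \textbf{88} (2002), 055506.

\bibitem{Ho} X.~H. Ho,
\emph{Generalized integral means spectrum of SLE}, arXiv:2203.10782.

\bibitem{LY} I.~Loutsenko and O.~Yermolayeva,
\emph{Average harmonic spectrum of the whole-plane SLE},
J. Stat. Mech. (2013), P04007.

\bibitem{Pom} Ch.~Pommerenke,
\emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{RS} S.~Rohde and O.~Schramm,
\emph{Basic properties of SLE},
Ann. of Math. \textbf{161} (2005), 883--924.

\bibitem{Sch} O.~Schramm,
\emph{Scaling limits of loop-erased random walks and uniform spanning trees},
Israel J. Math. \textbf{118} (2000), 221--288.

\end{thebibliography}

\end{document}
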